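\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbf B}
\newcommand{\ch}{\mathbf 1}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fa}{\mathfrak a}

\title{Wavelet sets for arbitrary dilation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the wavelet set existence problem for arbitrary groups of dilations. Let $G\subset\GL_n(\R)$ be a countable group with a measurable fundamental domain, and let $\Gamma$ be a lattice. Some measurable set tiles $\R^n$ both by $G$ and by $\Gamma$ if and only if no nonzero $G$-invariant density lies below a locally integrable $\Gamma$-periodic function. For cyclic $G$ this gives the theorem of Bownik and Speegle. We then show that such a density can always be moved to a quotient of $\R^n$ on which $G$ acts by commuting matrices, up to finite index and a compact group. As applications, we classify the groups that have wavelet sets for every lattice, and the rational groups that have wavelet sets for $\Z^n$. The main tool is a nondivergence theorem for Zariski dense subgroups of algebraic groups whose solvable radical is unipotent.
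\end{abstract}

\maketitle

\section{Introduction}

A full rank lattice $\Gamma\subset\R^n$ acts on $\R^n$ by translations, and a group of invertible matrices acts linearly. We call a countable subgroup $G\subset\GL_n(\R)$ a \emph{dilation group} if its action has a measurable fundamental domain. This paper determines when the two actions have a fundamental domain in common. This is the case of groups in the existence problem raised by Wang \cite{Wang}; see also \cite{OS}.

\begin{question}\label{q}
For which dilation groups $G$ and lattices $\Gamma$ is there a measurable set $W$ such that
\[
\{gW:g\in G\}\qquad\text{and}\qquad\{W+\gamma:\gamma\in\Gamma\}
\]
are both partitions of $\R^n$ up to null sets? Such a set is called a $(G,\Gamma)$ \emph{wavelet set}.
\end{question}

\subsection{Motivation}
If $W$ is a wavelet set and $\hat\psi=|W|^{-1/2}\ch_W$, then
\[
\{|\det g|^{1/2}\psi(g^Tx-k):g\in G,\ k\in\Gamma^*\}
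\]
is an orthonormal basis of $L^2(\R^n)$, where $\Gamma^*$ is the dual lattice. Classically $G$ is cyclic. Directional systems, such as wavelets with composite dilations \cite{GLLWW}, combine scalings with shears or rotations, and this leads to larger families of dilations.

The question also belongs to the geometry of numbers. For cyclic $G$ the answer depends on the number of short vectors in the lattices $g\Gamma$. For larger groups there is a second effect: many dilations, each useless by itself, can together produce a wavelet set. Example \ref{ex1} gives a group that has wavelet sets for every lattice, although none of its cyclic subgroups has one for $\Z^4$.

\subsection{Prior Results}
Dai, Larson and Speegle \cite{DLS} constructed wavelet sets for the powers of an expansive matrix. Speegle \cite{Spe} found the first obstructions for other matrices with $|\det A|\neq1$, and Ionascu and Wang \cite{IW} settled the cyclic case in the plane. Bownik and Lemvig \cite{BL} proved existence for almost every lattice. The cyclic case was completed by Bownik and Speegle.

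\begin{theorem}[\cite{BS}]\label{bs}
Let $G$ be generated by a matrix $A$ with $|\det A|>1$. A $(G,\Gamma)$ wavelet set exists if and only if
\[
\sum_{j=1}^\infty\frac1{\#(A^{-j}\B(0,1)\cap\Gamma)}=\infty .
\]
\end{theorem}

They deduced that every lattice works precisely when no eigenvalue of $A$ has modulus less than $1$, and that $\Z^n$ works when $A$ has integer entries. Beyond the cyclic case there are sufficient conditions and special constructions \cite{Wang,OS,GLLWW}, but we know of no earlier characterization. Our results concern wavelet sets only. Van Velthoven and Voigtlaender \cite{VV} have shown that orthonormal wavelets can exist when wavelet sets do not.

\subsection{Statement of Results}
Write $\T=\R^n/\Gamma$. For a measurable set $F\subset\R^n$ define a function on $\T$ by
\[
\Phi_F(x)=\sup\{|\det g|:g\in G,\ g(x+\Gamma)\cap F\ne\emptyset\},\qquad\sup\emptyset=0.
\]
An \emph{invariant density} is a measurable function $w\ge0$ such that $w(x)=|\det g|\,w(gx)$ for all $g\in G$. An \emph{obstruction} is a pair $(w,u)$, where $w$ is a nonzero invariant density, $u\in L^1(\T)$, and $w\le u$ on $\R^n$.

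\begin{theorem}\label{main}
For a dilation group $G$ and a lattice $\Gamma$ the following are equivalent:
\begin{enumerate}[(i)]
\item there is a $(G,\Gamma)$ wavelet set;
\item $\int_\T\Phi_F=\infty$ for every set $F$ of positive measure;
\item there is no obstruction.
\end{enumerate}
\end{theorem}

The next theorem shows that obstructions come only from commuting dilations. Let $G^\circ$ be the intersection of $G$ with the identity component of its Zariski closure. It is a normal subgroup of finite index. Let
\[
V_0=\{k\in\R^n:\text{the orbit }\{\ell^Tk:\ell\in[G^\circ,G^\circ]\}\text{ is bounded}\}^\perp .
\]
This subspace is $G$-invariant, and $\R^n/V_0$ is the largest quotient on which $[G^\circ,G^\circ]$ acts as a bounded group.

\begin{theorem}\label{red}
If there is an obstruction, then there is one in which $w$ and $u$ are constant on the cosets of $V_0$. If moreover $G$ acts completely reducibly on $\R^n/V_0$, then one test set suffices: a $(G,\Gamma)$ wavelet set exists if and only if
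\begin{equation}\label{ball}
\int_\T\Phi_{\B(0,1)}=\infty .
\end{equation}
\end{theorem}

The test \eqref{ball} is also valid for cyclic groups. We do not know whether it is valid for all groups.

The following two classifications involve no integrals. If $V$ is $G^\circ$-invariant, let $\bar g$ be the map induced by $g$ on $\R^n/V$, and put
\[
\|\bar g\|_*=\max(1,\|\bar g\|,\|\bar g^{-1}\|),\qquad M(\bar g)=\prod_i\max(1,|\lambda_i|),
\]
where $\lambda_i$ are the eigenvalues of $\bar g$ with multiplicity. Both quantities are $1$ if $V=\R^n$.

\begin{theorem}\label{all}
A dilation group $G$ fails to have a wavelet set for some lattice if and only if there are a $G^\circ$-invariant subspace $V\supset V_0$ and constants $C,\epsilon>0$ such that
\begin{equation}\label{dom}
|\det g|\,\|\bar g\|_*^{\epsilon}\le C\,M(\bar g)\qquad\text{for all }g\in G^\circ .
\end{equation}
\end{theorem}

\begin{theorem}\label{rat}
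A dilation group $G\subset\GL_n(\Q)$ has no wavelet set for $\Z^n$ if and only if there are a rational $G^\circ$-invariant subspace $V\supset V_0$ and constants $C,\epsilon>0$ such that
\begin{equation}\label{domq}
|\det g|\,\|\bar g\|_*^{\epsilon}\le C\prod_U\max(1,|\det(g|_U)|)\qquad\text{for all }g\in G^\circ ,
\end{equation}
where $U$ runs over the composition factors over $\Q$ of the $G^\circ$-module $\R^n/V$.
\end{theorem}

\begin{corollary}\label{irr}
Suppose that a dilation group $G$ acts irreducibly on $\R^n$, or that $V_0=\R^n$. If $|\det g|\neq1$ for some $g\in G$, then $G$ has wavelet sets for all lattices. Otherwise it has none.
\end{corollary}

These results rest on a theorem about lattices that may be of independent interest. Let $\sys\Lambda$ be the length of a shortest nonzero vector in a discrete group $\Lambda$.

\begin{theorem}\label{nd}
Let $L\subset\GL_d(\R)$ be a subgroup whose Zariski closure $H\subset\GL_d(\R)$ is Zariski connected and has unipotent solvable radical. There is $c>0$ such that every nonzero discrete subgroup $\Lambda\subset\R^d$ satisfies
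\[
\sup_{\ell\in L}\sys(\ell\Lambda)\ge c\,\sup_{h\in H}\sys(h\Lambda).
\]
\end{theorem}

Nondivergence goes back to Margulis \cite{Mar} for unipotent flows. For semisimple $H$, recurrence of random walks was proved by Eskin and Margulis \cite{EM} and Benoist and Quint \cite{BQ}. Our proof borrows the use of concave exponents from \cite{EMM,EM}, and from \cite{BQ} the idea of weighting the components of a multivector by their growth rates. The new difficulty is that the unexpanded part of an exterior power need not have an invariant complement, and that $L$ may act on it unboundedly.

Section \ref{prel} contains preliminaries. Theorem \ref{main} is proved in Sections \ref{suff} and \ref{nec}, where we also recover Theorem \ref{bs}. Theorems \ref{nd} and \ref{red} are proved in Sections \ref{snd} and \ref{sred}. Section \ref{app} contains the two classifications, and Section \ref{ex} gives examples.

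\section{Definitions and Preliminary Results}\label{prel}

All sets and functions on $\R^n$ are measurable, and null sets are ignored. Functions on $\T$ are identified with periodic functions, and $\pi:\R^n\to\T$ is the projection. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

A set $P$ \emph{packs} by a countable group of invertible affine maps if $\sum_g\ch_P(gx)\le1$ a.e. It \emph{tiles}, or is a fundamental domain, if equality holds a.e.

Let $G_1,G_2$ be two such groups with fundamental domains $D_1,D_2$. After we delete a null set invariant under both groups, each $x$ determines unique $g_i\in G_i$ with $g_ix\in D_i$. Put
\begin{equation}\label{dtq}
d(x)=g_1x,\qquad\tau(x)=g_2x,\qquad q(x)=|\det g_1|/|\det g_2| .
\end{equation}
A set packs by both groups when $d$ and $\tau$ are injective on it. The following principle is standard; see \cite{IW}.

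\begin{proposition}\label{csb}
Suppose that one set tiles by $G_1$ and packs by $G_2$, and another tiles by $G_2$ and packs by $G_1$. Then some set tiles by both groups.
\end{proposition}

\begin{proof}
The two sets define countably piecewise affine injections $D_1\to D_2$ and $D_2\to D_1$. The Cantor--Schr\"oder--Bernstein construction gives a measurable bijection assembled from the first injection and the inverse of the second. The corresponding points of the two sets form a common tile.
\end{proof}

An invariant density $w$, possibly with infinite values, has the same integral over any two fundamental domains $D,D'$ of $G$. Indeed,
\begin{equation}\label{fd}
\int_Dw=\sum_g\int_{D\cap gD'}w=\sum_g\int_{g^{-1}D\cap D'}w=\int_{D'}w .
\end{equation}

\begin{lemma}\label{equiv}
Conditions (ii) and (iii) of Theorem \ref{main} are equivalent.
\end{lemma}

\begin{proof}
The function $w_F(x)=\sup\{|\det g|:gx\in F\}$ is an invariant density, and $\ch_F\le w_F\le\Phi_F$. So $(w_F,\Phi_F)$ is an obstruction if $|F|>0$ and $\Phi_F$ is integrable.

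Conversely, let $(w,u)$ be an obstruction, and choose $c>0$ so that $F=\{w>c\}$ has positive measure. Then
\begin{equation}\label{low}
u(x)\ge w(x)>c|\det g|\qquad\text{for }x\in g^{-1}F .
\end{equation}
Since $u$ is periodic, $\Phi_F\le u/c$.
\end{proof}

An obstruction for $G$ is an obstruction for every subgroup. In the other direction, writing $G$ as a finite union of cosets $gG^\circ$ gives the following.

\begin{lemma}\label{index}
If the functions $\Phi_{\B(0,R)}$ formed with $G^\circ$ are integrable for all $R$, then so are those formed with $G$.
\end{lemma}

Finally, we recall the theorem of Margulis \cite{Mar}. It applies to discrete groups of any rank, since each is contained in a lattice.

\begin{theorem}\label{marg}
If $N$ is a nilpotent matrix and $\Lambda$ is a nonzero discrete group, then there is a sequence $t_j\to\infty$ with $\inf_j\sys(e^{t_jN}\Lambda)>0$.
\end{theorem}

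\section{Proof of sufficiency for existence of wavelet sets}\label{suff}

As in \cite{BS}, we build a tile by letting new pieces displace old ones. We allow a replacement only when it at least doubles the weight $q$. This forces convergence without any ordering of the group.

\begin{lemma}\label{match}
In the setting of \eqref{dtq}, suppose that $|D_1|<\infty$ and that
\begin{equation}\label{hall}
\int_{D_2}\sup\{q(x):\tau(x)=y,\ d(x)\in F\}\,dy=\infty
\end{equation}
for every $F\subset D_1$ of positive measure. Then some set tiles by $G_1$ and packs by $G_2$.
\end{lemma}

\begin{proof}
Consider the sets $P$ that pack by both groups. Define $u_P$ on $D_2$ by $u_P(\tau(x))=q(x)$ for $x\in P$, and $u_P=0$ off $\tau(P)$. A change of variables gives
\[
I(P):=\int_{D_2}u_P=|d(P)|\le|D_1| .
\]
Write $P\preceq P'$ if $u_{P'}(\tau(x))\ge2q(x)$ for a.e. $x\in P\setminus P'$. This relation implies $u_P\le u_{P'}$, and it is transitive. Starting from the empty set, choose $P_1\preceq P_2\preceq\cdots$ with
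\begin{equation}\label{greedy}
I(P_{k+1})\ge\sup\{I(P'):P_k\preceq P'\}-1/k .
\end{equation}

By monotone convergence, $\sup_ku_{P_k}(y)<\infty$ for a.e. $y$. Each replacement of the point above $y$ at least doubles $u_{P_k}(y)$, so this point changes only finitely often. Let $P$ be the set of points that lie in $P_k$ for all large $k$. Then $P$ packs by both groups, $P_k\preceq P$ for all $k$, and $I(P)=\lim I(P_k)$. By \eqref{greedy}, $P\preceq P'$ implies $I(P')\le I(P)$.

Suppose that $F=D_1\setminus d(P)$ has positive measure. Since $u_P$ is integrable, \eqref{hall} gives a set $Z$ of positive measure on which $d(x)\in F$ and $q(x)>2u_P(\tau(x))$. Shrink $Z$ so that $d$ and $\tau$ are each given on $Z$ by a single affine map. Then
\[
P'=Z\cup\{x\in P:\tau(x)\notin\tau(Z)\}
\]
packs by both groups, $P\preceq P'$, and $I(P')>I(P)$. This contradiction shows that $P$ tiles by $G_1$.
\end{proof}

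\begin{lemma}\label{reverse}
For every dilation group $G$ and lattice $\Gamma$, some set tiles by $\Gamma$ and packs by $G$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{match} with $G_1=\Gamma$ and $G_2=G$. The integrand in \eqref{hall} is
\[
w(y)=\sup\{|\det g|:gy\in F+\Gamma\}.
\]
This is an invariant density with $w\ge\ch_{F+\Gamma}$. For each positive integer $m$, the set $mD_2$ is also a fundamental domain of $G$. By \eqref{fd},
\[
\int_{D_2}w=\int_{mD_2}w\ge m^n\int_{D_2}\ch_{F+\Gamma}(mx)\,dx .
\]
By the Riemann--Lebesgue lemma, $\ch_{F+\Gamma}(mx)$ converges weak$^*$ to the constant $|F|/|\T|$. Hence the right side tends to infinity, and \eqref{hall} holds.
\end{proof}

\begin{proof}[Proof of (ii)$\implies$(i) in Theorem \ref{main}]
By (ii), $G$ contains matrices of arbitrarily small determinant. Cut a fundamental domain into countably many bounded pieces and move each by such a matrix. This produces a fundamental domain $D_1$ of finite measure. For $G_1=G$ and $G_2=\Gamma$, the integrand in \eqref{hall} is $\Phi_F$. Now apply Lemmas \ref{match} and \ref{reverse} and Proposition \ref{csb}.
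\end{proof}

\section{Proof of necessity for existence of wavelet sets}\label{nec}

A wavelet set gives an inequality of Hall type. Scalar matrices commute with $G$, and this allows us to amplify it.

\begin{proof}[Proof of (i)$\implies$(ii) in Theorem \ref{main}]
Let $W$ be a wavelet set. Passing to a subset, we may assume that $F$ packs by $G$. The sets $g^{-1}F$ are disjoint, and $\Phi_F\ge|\det g|$ on $g^{-1}F$. Therefore
\begin{equation}\label{h1}
|F|=\sum_g|\det g|\,|g^{-1}F\cap W|\le\int_W\Phi_F=\int_\T\Phi_F .
\end{equation}
For a positive integer $m$ the set $mF$ also packs by $G$. For any $t>0$,
\[
\Phi_{mF}(x)=\max_{\gamma\in\Gamma/m\Gamma}\Phi_F\Big(\frac{x+\gamma}m\Big)\le t+\sum_{\gamma\in\Gamma/m\Gamma}(\Phi_F-t)_+\Big(\frac{x+\gamma}m\Big).
\]
Applying \eqref{h1} to $mF$ gives
\[
m^n|F|\le t|\T|+m^n\int_\T(\Phi_F-t)_+ .
\]
If $\Phi_F$ is integrable, divide by $m^n$, let $m\to\infty$, and then let $t\to\infty$. This gives $|F|=0$.
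\end{proof}

\begin{proof}[Deduction of Theorem \ref{bs}]
The group generated by $A$ has a fundamental domain \cite{LSST}. Put $b=|\det A|$ and $N_j=\#(A^{-j}\B(0,1)\cap\Gamma)$. Let $F\subset\B(0,R)$ have positive measure.

A coset of $\Gamma$ has $\lesssim N_j$ points in $A^{-j}F$, because $F$ is covered by finitely many balls of radius $1/2$. A coset that meets $A^{-j}F$ has at least $N_j$ points in $A^{-j}\B(0,R+1)$. Hence $|\pi(A^{-j}F)|\asymp b^{-j}/N_j$. A sum of distinct powers of $b$ is comparable to their supremum, so
\[
\int_\T\Phi_F\asymp\sum_{j\in\Z}b^j|\pi(A^{-j}F)| .
\]
The terms with $j\le0$ have a finite sum, and the others are comparable to $1/N_j$.
\end{proof}

\section{Nondivergence for Zariski dense subgroups}\label{snd}

In this section we prove Theorem \ref{nd}. The hypothesis says that the Lie algebra of $H$ is $\mathfrak h=\mathfrak s\ltimes\mathfrak u$, where $\mathfrak s$ is semisimple and $\mathfrak u$ consists of nilpotent matrices. In particular, $H$ has determinant $1$ in every algebraic representation.

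Let $E=\bigoplus_{k=0}^d\bigwedge^k\R^d$ with its Euclidean norm. Choose an $\R$-diagonalizable element $Y\in\mathfrak s$ that has a nonzero component in every noncompact simple ideal. Let $p_s$ be the eigenprojections of $Y$ on $E$, and let $\mathcal S$ be the set of its positive eigenvalues. Fix a compact neighborhood $\Omega$ of the identity in $H$. It is Zariski dense. Put
\[
|v|_s=\max_{h\in\Omega}\|p_shv\|,\qquad K_s=\{v:|v|_s=0\},\qquad E_0=\bigcap_{s\in\mathcal S}K_s ,
\]
with $E_0=E$ if $\mathcal S$ is empty. These subspaces are $H$-invariant, and $|\cdot|_s$ is a norm on $E/K_s$.

Let $\rho$ be the representation of $H$ on $E_0$. There $Y$ has trace zero and no positive eigenvalue, so it vanishes. Thus the noncompact simple ideals of $\mathfrak s$ act trivially on $E_0$. The closed group $\rho(H)$ therefore has a cocompact unipotent normal subgroup. In particular, it is amenable.

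\begin{lemma}\label{synd}
There is a compact set $\mathcal C\subset\rho(H)$ containing the identity such that, for every $r\in\rho(H)$, the set $\rho(L)r$ meets the interior of $\mathcal C$.
\end{lemma}

\begin{proof}
We must show that the closure $L_1$ of $\rho(L)$ is cocompact in its Zariski closure $P$. The Lie algebra of $L_1$ is normalized by $L_1$, so it is an ideal in that of $P$. Its radical consists of nilpotent matrices, so it is the Lie algebra of a connected normal algebraic subgroup $P_1$.

The image of $L_1$ in the real points of $P/P_1$ is discrete, Zariski dense and amenable. By the Tits alternative \cite{Tits} it is virtually solvable. Hence $P/P_1$ is solvable, and therefore unipotent. A discrete Zariski dense subgroup of a real unipotent group is cocompact \cite[Theorem 2.1]{Rag}.
\end{proof}

The next lemma expands prescribed vectors while keeping $\rho$ bounded.

\begin{lemma}\label{expand}
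There is a finite set $\Sigma\subset L$ with the following property. For all $r\in\mathcal C$ and $v_0,\dots,v_d\in E$, some $\sigma\in\Sigma$ satisfies $\rho(\sigma)r\in\mathcal C$ and
\[
|\sigma v_i|_s\ge2e^s|v_i|_s\qquad\text{for all }s\in\mathcal S,\ 0\le i\le d .
\]
\end{lemma}

\begin{proof}
Call a sequence in $L$ \emph{tame} if its image under $\rho$ is bounded. We claim that, for finitely many nonzero vectors $x_i\in E/K_{s_i}$ with $s_i\in\mathcal S$, there is a tame sequence $(\sigma_m)$ with $\sigma_mx_i\to\infty$ for all $i$.

The claim implies the lemma. By Lemma \ref{synd}, multiplying $\sigma_m$ on the left by one of finitely many elements puts $\rho(\sigma_m)r$ in the interior of $\mathcal C$. For large $m$ the required inequalities then hold strictly. These are open conditions on $r$ and on the unit vectors in the spaces $E/K_s$, so compactness gives a finite set $\Sigma$.

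To prove the claim, choose an irreducible submodule $U_i$ of the $H$-module generated by $x_i$. By the definition of $K_s$, every nonzero submodule of $E/K_s$ contains an eigenvector of $Y$ with eigenvalue $s$. So $H$ is unbounded on $U_i$. By Zariski density, $L$ preserves no inner product on $U_i$, and its finite index subgroups act irreducibly. Furstenberg's lemma \cite{Fur} says that an unbounded subgroup of $\SL(U_i)$ with the latter property preserves no probability measure on the projective space of $U_i$.

Suppose that every tame sequence were bounded on $U_i$. Then the closure of the image of $L$ in $\rho(H)\times\SL(U_i)$ would map properly to $\rho(H)$. It would be amenable and would preserve such a measure. Thus, for each $i$, some tame sequence tends to infinity on $U_i$.

These sequences can be combined. Suppose that tame sequences $(\tau_m)$ and $(\tau'_m)$ tend to infinity on $U_1,\dots,U_{i-1}$ and on $U_i$, respectively. Pass to a subsequence so that, on each $U_j$, the sequence $\tau'_m$ is either bounded or tends to infinity. If $m'$ grows fast enough with $m$, then $\tau_m\tau'_{m'}$ is tame and tends to infinity on each of $U_1,\dots,U_i$. By induction, one tame sequence $(\tau_m)$ tends to infinity on every $U_i$.

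Let $Z_s\subset E/K_s$ be the subspace of vectors $x$ for which $\tau_mx$ is bounded. Pass to a subsequence that maximizes $\sum_s\dim Z_s$. Then $\tau_mx\to\infty$ for $x\notin Z_s$. Since $U_i\not\subset Z_{s_i}$, we have $Hx_i\not\subset Z_{s_i}$. Zariski density gives $f\in L$ with $fx_i\notin Z_{s_i}$ for all $i$. Take $\sigma_m=\tau_mf$.
\end{proof}

Fix a linear projection $p:E\to E_0$. For $t\ge0$ and $r\in\mathcal C$ define a norm on $E$ by
\[
N_{t,r}(v)=\|r^{-1}pv\|+\sum_{s\in\mathcal S}e^{st}|v|_s .
\]
Since $\|v-pv\|\lesssim\sum_{s\in\mathcal S}|v|_s$, we have, uniformly in $t$ and $r$,
\begin{equation}\label{norms}
N_{t,r}(v)\asymp\|v\|+\sum_{s\in\mathcal S}e^{st}|v|_s\asymp\max_{h\in\Omega}\|e^{tY}hv\| .
\end{equation}
For the second comparison, note that $|v|_0+\sum_{s\in\mathcal S}|v|_s$ is a norm, because $p_0$ is the identity on $E_0$.

A subgroup $\Delta\subset\Lambda$ is \emph{primitive} if it is the intersection of $\Lambda$ with a subspace. Let $v_\Delta\in E$ be the exterior product of a basis of $\Delta$, with $v_{\{0\}}=1$.

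\begin{lemma}\label{subm}
Let $\Delta,\Delta'$ be primitive subgroups of a discrete group $\Lambda$, and let $\Delta''$ be the primitive subgroup spanned by both. Then
\[
N_{t,r}(v_{\Delta\cap\Delta'})\,N_{t,r}(v_{\Delta''})\le C_1N_{t,r}(v_\Delta)\,N_{t,r}(v_{\Delta'}),
\]
where $C_1$ does not depend on $t$, $r$ or the groups $\Lambda,\Delta,\Delta'$.
\end{lemma}

\begin{proof}
For every invertible matrix $g$ we have the standard covolume inequality
\[
\|gv_{\Delta\cap\Delta'}\|\,\|gv_{\Delta''}\|\le\|gv_\Delta\|\,\|gv_{\Delta'}\| ;
\]
see \cite[Lemma 5.6]{EMM}. Apply it to $g=e^{tY}h$. The coordinates of the maps $h\mapsto e^{tY}hv$ lie in a fixed finite dimensional space of polynomials on $H$. Since $H$ is an irreducible variety, the product of two nonzero elements of this space does not vanish identically on $\Omega$. By compactness,
\[
\max_\Omega|f|\,\max_\Omega|f'|\lesssim\max_\Omega|ff'|
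\]
for all $f,f'$ in this space. The lemma now follows from \eqref{norms}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nd}]
No constant below depends on $\Lambda$. Given $h\in H$, rescale so that $\sys(h\Lambda)=1$. We must find $\ell\in L$ with $\sys(\ell\Lambda)\ge c$.

Minkowski's theorem gives $\|hv_\Delta\|\gtrsim1$ for all primitive $\Delta$. By Lemma \ref{synd}, $\rho(\ell_0)\in\mathcal C\rho(h)$ for some $\ell_0\in L$. Replacing $\Lambda$ by $\ell_0\Lambda$, we may assume that
\begin{equation}\label{start}
\|v_\Delta\|\ge c_1\qquad\text{whenever }v_\Delta\in E_0 .
\end{equation}

Since $\Sigma$ is finite, there are constants $K,C_2$ such that, whenever $\sigma\in\Sigma$, $t\ge1$, and both $r$ and $r'=\rho(\sigma)r$ lie in $\mathcal C$,
\begin{align}
N_{t-1,r'}(\sigma v)&\ge N_{t,r}(v)/K,\label{loss}\\
\|(r')^{-1}p\sigma v\|&\ge\|r^{-1}pv\|-C_2\sum_{s\in\mathcal S}|v|_s .\label{drift}
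\end{align}
The first follows from \eqref{norms}. The second follows from $p\sigma v=\rho(\sigma)pv+p\sigma(v-pv)$. Fix an integer $t_0\ge0$ with $e^{st_0}\ge C_2$ for all $s\in\mathcal S$. Fix $0<\epsilon<\min(1,c_1)$ with $\epsilon^{-2}>C_1K^2$, and put $\theta_k=\epsilon^{k(2d-k)}$.

Call a pair $(t,\ell)$ \emph{good} if $\ell\in L$, $\rho(\ell)\in\mathcal C$, and
\[
N_{t,\rho(\ell)}(\ell v_\Delta)\ge\theta_{\operatorname{rank}\Delta}\qquad\text{for all primitive }\Delta\subset\Lambda .
\]
The pair $(t,I)$ is good for all large integers $t$. For $v_\Delta\in E_0$ the inequality follows from \eqref{start}, or is trivial in rank zero. By \eqref{norms} and discreteness, only finitely many other $\Delta$ violate it at $t=0$. For each of these, $N_{t,I}(v_\Delta)$ increases to infinity with $t$.

Suppose that $(t,\ell)$ is good for an integer $t>t_0$, and let $r=\rho(\ell)$. Call $\Delta$ \emph{critical} if $N_{t,r}(\ell v_\Delta)<K\theta_{\operatorname{rank}\Delta}$. If two distinct critical subgroups had the same rank $k$, their intersection would have rank $k-j$ with $j\ge1$. Lemma \ref{subm} would give
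\[
\epsilon^{-2j^2}\theta_k^2=\theta_{k-j}\theta_{k+j}\le C_1K^2\theta_k^2,
\]
contrary to the choice of $\epsilon$. So there is at most one critical subgroup of each rank.

Choose $\sigma$ by Lemma \ref{expand} for $r$ and the vectors $v=\ell v_\Delta$ with $\Delta$ critical. For these vectors \eqref{drift} gives
\[
N_{t-1,\rho(\sigma)r}(\sigma v)\ge\|r^{-1}pv\|+\sum_{s\in\mathcal S}(2e^{st}-C_2)|v|_s\ge N_{t,r}(v).
\]
For all other subgroups we use \eqref{loss}. Hence $(t-1,\sigma\ell)$ is good.

After finitely many steps we reach a good pair $(t_0,\ell)$. By \eqref{norms}, $N_{t_0,\rho(\ell)}$ is uniformly comparable to the Euclidean norm. The inequalities in rank one give $\sys(\ell\Lambda)\gtrsim\theta_1$.
\end{proof}

Because the constant in Theorem \ref{nd} is uniform, we can also send individual vectors to infinity.

\begin{corollary}\label{generic}
Let $L$ be as in Theorem \ref{nd}, and let $\Lambda\subset\R^d$ be a lattice. There is a sequence $\ell_j\in L$ such that $\inf_j\sys(\ell_j\Lambda)>0$, and $\ell_jk\to\infty$ for every $k\in\Lambda$ whose $L$-orbit is unbounded.
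\end{corollary}

\begin{proof}
The vectors with bounded orbit form a subspace. So $\Lambda=\Lambda_0\oplus\Lambda_1$, where $\Lambda_0$ is the set of lattice vectors with bounded orbit. It suffices to treat nonzero $k\in\Lambda_1$.

Let $\mathfrak n$ be the sum of $\mathfrak u$ and the nilpotent part of an Iwasawa decomposition of $\mathfrak s$. It consists of nilpotent matrices. The conjugates of $\exp\mathfrak n$ by the Lie identity component $H^0$ generate a cocompact subgroup of $H$. Hence, for nonzero $k\in\Lambda_1$, the analytic map $(h,Z)\mapsto hZh^{-1}k$ on $H^0\times\mathfrak n$ is not identically zero. Avoiding countably many null sets, we find a nilpotent $N\in\mathfrak h$ with $Nk\neq0$ for all such $k$. Then $e^{tN}k\to\infty$ as $t\to\infty$.

Let $h\in H$ act on $\R^{3d}$ by $(h,h,I)$, and consider the discrete groups
\[
\Lambda^{(j)}=\{(k,\,k_1/j,\,k_1/j):k\in\Lambda,\ k_1\in\Lambda_1\}.
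\]
By Theorem \ref{marg}, $\sys(e^{tN}\Lambda)\ge c_0>0$ for arbitrarily large $t$. Only finitely many $k_1$ have $|k_1|<j$. So for such $t$, large enough in terms of $j$, we have $\sys(e^{tN}\Lambda^{(j)})\ge\min(c_0,1)$.

Theorem \ref{nd} now gives $\ell_j\in L$ with $\sys(\ell_j\Lambda^{(j)})\ge c'$, where $c'>0$ does not depend on $j$. Thus $\sys(\ell_j\Lambda)\ge c'$, and $|\ell_jk_1|^2+|k_1|^2\ge(c'j)^2$ for nonzero $k_1\in\Lambda_1$.
\end{proof}

\section{Reduction to commuting dilations}\label{sred}

Let $V$ be a $G$-invariant subspace. We say that an obstruction $(w,u)$ is \emph{$V$-invariant} if $u$ is constant on the cosets of $V$. We may then assume the same of $w$, by replacing it with the larger invariant density $\inf_g|\det g|\,u(gx)$.

A $V$-invariant function on $\T$ has its Fourier coefficients supported on $\Lambda_V=\Gamma^*\cap V^\perp$. Put
\[
n_V(g)=\#\{k\in\Lambda_V:|g^{-T}k|\le1\}.
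\]
Changing the radius $1$ to another constant changes $n_V$ by a bounded factor. For $V$-invariant $\varphi\in L^2(\T)$ we have
\begin{equation}\label{schur}
\int_{\B(0,R)}|\varphi(g^{-1}x)|^2dx\le C_R\,n_V(g)\,\|\varphi\|_{L^2(\T)}^2 .
\end{equation}
To see this, majorize $\ch_{\B(0,R)}$ by a Schwartz function whose Fourier transform is supported in the unit ball, and expand $\varphi$ in its Fourier series. Each frequency interacts with at most $n_V(g)$ frequencies, so Schur's test applies.

\begin{lemma}\label{sat}
Let $V\subset V'$ be $G$-invariant subspaces, and let $g_j\in G$ be a sequence such that:
\begin{enumerate}[(a)]
\item $|\det g_j|^{\pm1}$ and the maps induced by $g_j^{\pm1}$ on $\R^n/V'$ are bounded;
\item $n_V(g_j)$ is bounded;
\item $g_j^{-T}k\to\infty$ for all $k\in\Lambda_V\setminus\Lambda_{V'}$.
\end{enumerate}
If there is a $V$-invariant obstruction, then there is a $V'$-invariant one.
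\end{lemma}

\begin{proof}
Let $(w,u)$ be the given obstruction. We may assume that $|\det g_j|\to b>0$ and that the maps induced on $\R^n/V'$ converge to an invertible map $\kappa$. Let $S$ be the closure of $\pi(V')$ in $\T$. Fix $t>0$, put $\varphi=\ch_{\{u\le t\}}$, and let $\varphi'$ be the average of $\varphi$ over the cosets of $S$. We regard $\varphi'$ as a function on $\R^n/V'$.

The spectrum of $\varphi-\varphi'$ lies in $\Lambda_V\setminus\Lambda_{V'}$. Therefore $(\varphi-\varphi')\circ g_j^{-1}\to0$ weakly in $L^2$ of every ball. Indeed, for a single exponential this follows from (c), and (b) and \eqref{schur} allow approximation by trigonometric polynomials. Also $\varphi'\circ g_j^{-1}\to\varphi'\circ\kappa^{-1}$ locally in $L^1$.

If $w(x)>t/b$, then $u(g_j^{-1}x)\ge|\det g_j|\,w(x)>t$ for large $j$, so $\varphi(g_j^{-1}x)=0$. It follows that
\[
\varphi'\circ\kappa^{-1}=0\quad\text{a.e. on }\{w>t/b\}.
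\]
If $w(x)>t$, then $w(g_jx)>t/b$ for large $j$. Since $\varphi'\circ\kappa^{-1}\circ g_j\to\varphi'$ locally in $L^1$, we obtain $\varphi'=0$ a.e. on $\{w>t\}$.

Let $u'(x)$ be the essential infimum of $u$ on $x+S$. We have shown that $u'\ge t$ a.e. on $\{w>t\}$. Taking all rational $t$ gives $w\le u'\le u$. Thus $(w,u')$ is a $V'$-invariant obstruction.
\end{proof}

We next describe the action on a quotient $Q=\R^n/V$, where $V\supset V_0$ is $G^\circ$-invariant. Let $\tilde H$ be the Zariski closure of the image of $G^\circ$ under $g\mapsto(\bar g,\det g)$. Its commutator group is compact and semisimple, so its Lie algebra is the direct sum of a compact ideal and the center. By the Jordan decomposition, $\tilde H$ is the direct product of a compact group and $\exp\mathfrak z$, where $\mathfrak z$ is the space of central elements with real eigenvalues.

Projection to $\mathfrak z$ gives a homomorphism $g\mapsto a(g)$. Let $\fa$ be the real span of its image. Each $a\in\fa$ is a pair $(X(a),\delta(a))$, where $\delta(a)\in\R$ and $X(a)$ is an operator on $Q$ with real eigenvalues. The operators $X(a)$ commute with each other and with all $\bar g$, and
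\begin{equation}\label{nf}
\bar g=k_g\,e^{X(a(g))},\qquad|\det g|=e^{\delta(a(g))},
\end{equation}
with $k_g$ in a fixed compact group. Since $a(G^\circ)$ is a subgroup that spans $\fa$, every point of $\fa$ lies within a bounded distance of it.

\begin{proof}[Proof of Theorem \ref{red}]
The Zariski closure of $[G^\circ,G^\circ]$ is the commutator group of a connected algebraic group. Such a group is connected and has unipotent solvable radical \cite{Bor}. Apply Corollary \ref{generic} to the action $\ell\mapsto\ell^{-T}$ of $[G^\circ,G^\circ]$ and to $\Gamma^*$. The resulting sequence satisfies the hypotheses of Lemma \ref{sat} with $V=0$ and $V'=V_0$. This proves the first assertion.

For the second, we must show that $\Phi_{\B(0,1)}$ is integrable if there is a $V_0$-invariant obstruction $(w,u)$. The normal subgroup $G^\circ$ also acts completely reducibly on $Q=\R^n/V_0$, so the operators $X(a)$ are diagonalizable. By \eqref{nf}, $G^\circ$ acts by similarities on their joint eigenspaces $Q_i$, for suitable inner products.

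Call a product of balls in the spaces $Q_i$ a box. For a $V_0$-invariant function $\varphi$ on $\T$, let $\mathcal M\varphi(x)$ be the supremum of the averages of $|\varphi|$ over the boxes that contain the image of $x$. The operator $\mathcal M$ is dominated by a composition of Hardy--Littlewood maximal operators along the $Q_i$. Each of these is bounded on $L^2(\T)$ by Wiener's maximal ergodic theorem, so $\mathcal M$ is bounded as well.

Choose $c>0$ so that $F=\{w>c\}\subset Q$ has positive measure. Given $R$, take a box $\mathcal B$ that contains the image of $\B(0,R)$ and in which $F$ has density $\eta>0$. Let $g\in G^\circ$ with $|\det g|>t$. By \eqref{low}, the set $\{u>ct\}$ has density at least $\eta$ in the box $\bar g^{-1}\mathcal B$. Hence, for the group $G^\circ$ and with measures taken in $\T$,
\[
|\{\Phi_{\B(0,R)}>t\}|\le|\{\mathcal M\ch_{\{u>ct\}}\ge\eta\}|\lesssim\eta^{-2}|\{u>ct\}| .
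\]
Integrate in $t$ and apply Lemma \ref{index}.
\end{proof}

\section{Applications of main results}\label{app}

We keep the notation of \eqref{nf}. Given a $G^\circ$-invariant decomposition $Q=\bigoplus Q_i$, put
\[
\chi_i(a)=\operatorname{tr}(X(a)|_{Q_i}),\qquad\mu(a)=\sum_i\max(0,\chi_i(a)).
\]
Then $e^{\mu(a(g))}=\prod_i\max(1,|\det(\bar g|_{Q_i})|)$.

\begin{lemma}\label{linear}
The inequality $|\det g|\,\|\bar g\|_*^\epsilon\le Ce^{\mu(a(g))}$ holds on $G^\circ$ for some $C,\epsilon>0$ if and only if
\begin{equation}\label{strict}
\delta(a)<\mu(a)\qquad\text{for all }a\in\fa\setminus\{0\}.
\end{equation}
Suppose that \eqref{strict} holds, that $V$ is spanned by vectors of $\Gamma$, and that each $Q_i$ is spanned by vectors in the image of $\Gamma$. Then there is no $(G,\Gamma)$ wavelet set.
\end{lemma}

\begin{proof}
By homogeneity, \eqref{strict} gives $\delta(a)-\mu(a)\le-c|a|$ with $c>0$. Since $\|\bar g\|_*\lesssim e^{C|a(g)|}$, the inequality follows.

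Conversely, the inequality implies that $e^{t(\delta(a)-\mu(a))}\|e^{tX(a)}\|_*^\epsilon$ is bounded for $t>0$. If $X(a)\ne0$, the last factor is unbounded, because $X(a)$ has real eigenvalues. So $\delta(a)<\mu(a)$. If $X(a)=0$, we get $\delta(\pm a)\le0$, so $a=0$.

For the last assertion, the image $\bar\Gamma$ of $\Gamma$ in $Q$ is a lattice that contains $\bigoplus(\bar\Gamma\cap Q_i)$ with finite index. Divide $\fa$ into unit cubes. Suppose that $a(g)$ lies in the cube with center $a$. Then the image of $g^{-1}\B(0,R)$ in $Q$ lies in $e^{-X(a)}\mathcal B$, where $\mathcal B$ is a product of balls in the $Q_i$ that does not depend on $g$ or $a$. The image of this set in $Q/\bar\Gamma$ has measure
\[
\lesssim\prod_i\min(1,e^{-\chi_i(a)})=e^{-\mu(a)} .
\]
Summing over the cubes, we obtain for the group $G^\circ$
\[
\int_\T\Phi_{\B(0,R)}\lesssim\sum_ae^{\delta(a)-\mu(a)}<\infty .
\]
Apply Lemma \ref{index} and Theorem \ref{main}.
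\end{proof}

Now suppose that there is no $(G,\Gamma)$ wavelet set. Consider the $G^\circ$-invariant subspaces $V\supset V_0$ for which $G^\circ$ has a $V$-invariant obstruction. By Theorems \ref{main} and \ref{red}, $V_0$ is one of them. Call such a subspace \emph{maximal} if it has the largest possible dimension. We identify $V^\perp$ with the dual of $Q$.

\begin{lemma}\label{maximal}
Let $V$ be maximal, let $a\in\fa\setminus\{0\}$, $X=X(a)$, and $t_j\to\infty$. Put
\[
n_j=\#\{k\in\Lambda_V:|e^{-t_jX^T}k|\le1\}.
\]
Neither of the following can hold:
\begin{enumerate}[(i)]
\item $\delta(a)>0$ and $n_j\lesssim e^{t_j\delta(a)}$;
\item $\delta(a)=0$, $n_j\lesssim1$, and $e^{-t_jX^T}k\to\infty$ for all $k\in\Lambda_V\setminus\ker X^T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $g_j\in G^\circ$ with $a(g_j)-t_ja$ bounded. Then $n_V(g_j)\asymp n_j$ and $|\det g_j|\asymp e^{t_j\delta(a)}$. Let $(w,u)$ be a $V$-invariant obstruction for $G^\circ$.

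In case (i), take $c>0$ and a bounded set $F\subset\{w>c\}$ of positive measure. By \eqref{low} and \eqref{schur},
\[
|F|\lesssim|\det g_j|\cdot|\{x\in\T:u(x)>c|\det g_j|\}| .
\]
The right side tends to zero because $u$ is integrable. This is a contradiction.

In case (ii) we have $X\ne0$. Let $V'$ be the preimage in $\R^n$ of the range of $X$. It is $G^\circ$-invariant and strictly contains $V$. Moreover $(V')^\perp=\ker X^T$, and $e^{tX}$ acts trivially on $\R^n/V'$. Lemma \ref{sat}, applied to $G^\circ$, contradicts the maximality of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Let $Q_i$ be the joint generalized eigenspaces of the operators $X(a)$. Then $M(\bar g)=e^{\mu(a(g))}$. If \eqref{dom} holds, choose a lattice generated by a basis of $V$ and lifts of bases of the $Q_i$. By Lemma \ref{linear} it has no wavelet set.

Conversely, suppose that there is no $(G,\Gamma)$ wavelet set, and let $V$ be maximal. We prove \eqref{strict}. Suppose that $\delta(a)\ge\mu(a)$ for some $a\ne0$. Let $X(a)=X=X_s+X_n$ be the Jordan decomposition. By Theorem \ref{marg}, the groups $e^{-t_jX_n^T}\Lambda_V$ are uniformly discrete for some $t_j\to\infty$. Counting their points in the ellipsoid $e^{t_jX_s^T}\B(0,1)$ gives
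\[
n_j\lesssim e^{t_j\mu(a)}\le e^{t_j\delta(a)} .
\]
If $\delta(a)>0$, this is case (i) of Lemma \ref{maximal}. If $\delta(a)=0$, then $\mu(a)=0$, so all eigenvalues of $-X^T$ are nonnegative. Then $e^{-tX^T}k\to\infty$ whenever $X^Tk\ne0$, and we are in case (ii). Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rat}]
Let $V\supset V_0$ be rational and $G^\circ$-invariant. The Zariski closure $H$ of the image of $G^\circ$ in $\GL(Q)$ is defined over $\Q$, and it is compact modulo its center. Let $S$ be the maximal $\Q$-split torus in the center, and let $Q_i$ be its weight spaces. They are rational and $G^\circ$-invariant.

The common kernel of the $\Q$-characters of $H$ contains no nontrivial $\Q$-split torus. By the compactness criterion of Borel and Harish-Chandra \cite{BHC}, its integer points are cocompact in its real points. Therefore every $h\in H(\R)$ can be written in $H(\R)$ as
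\begin{equation}\label{csg}
h=c\,s\,\gamma,
\end{equation}
where $c$ lies in a fixed compact set, $s$ is central and acts by a positive scalar on each $Q_i$, and $\gamma$ is an automorphism of the image of $\Z^n$.

The factor $\gamma$ has determinant $\pm1$ on every rational composition factor. Thus the product in \eqref{domq} is comparable to $e^{\mu(a(g))}$. So \eqref{domq} is equivalent to \eqref{strict}, and by Lemma \ref{linear} it rules out wavelet sets.

Conversely, suppose that there is no wavelet set, and let $V$ be maximal. A periodic $V$-invariant function is invariant under the smallest rational subspace containing $V$. That subspace is $G^\circ$-invariant, so $V$ is rational.

Suppose that $\delta(a)\ge\mu(a)$ with $a\ne0$. Write $X=X(a)$ and $e^{tX}=c_ts_t\gamma_t$ as in \eqref{csg}. Since $\gamma_t^{-T}$ preserves $\Lambda_V$, we get $n_j\lesssim e^{t_j\mu(a)}$ for any sequence $t_j\to\infty$. By Lemma \ref{maximal}(i), $\delta(a)=\mu(a)=0$. Hence $s_t$ is bounded for $t>0$.

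Let $k\in\Lambda_V$, and suppose that $e^{-tX^T}k$ does not tend to infinity. Since $X$ has real eigenvalues, this orbit converges to a point of $\ker X^T$. Then the lattice vectors $\gamma_t^{-T}k$ are bounded, so they equal a fixed $k'$ along a sequence $t\to\infty$. Along that sequence
\[
X^Tk'=s_t^Tc_t^TX^Te^{-tX^T}k\to0 .
\]
So $X^Tk'=0$. Since $X$ is central, $X^Tk=0$. We are therefore in case (ii) of Lemma \ref{maximal}, which is impossible. This proves \eqref{strict}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{irr}]
If $|\det g|=1$ on $G$, then $w=u=1$ is an obstruction. Suppose now that this is not the case.

If $V_0=\R^n$, an obstruction could be chosen with $w$ a nonzero constant, by Theorem \ref{red}. But such a constant is not an invariant density.

If $G$ is irreducible and $V_0\neq\R^n$, then $V_0=0$. As in the proof of Theorem \ref{red}, $G^\circ$ acts by similarities on the spaces $Q_i$, and $G$ permutes these spaces transitively. Take $g\in G^\circ$ with $|\det g|>1$, and let $A$ be the product of its conjugates by a set of representatives of $G/G^\circ$. Then $A$ has the same similarity ratio on every $Q_i$, so it is expansive. By Theorems \ref{bs} and \ref{main}, the group generated by $A$ has no obstruction. Hence $G$ has none.
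\end{proof}

\section{Examples}\label{ex}

The first example shows that Question \ref{q} does not reduce to cyclic subgroups.

\begin{example}\label{ex1}
Let $L$ be the free group generated by $\left[\begin{smallmatrix}1&3\\0&1\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}1&0\\3&1\end{smallmatrix}\right]$, and let
\[
G=\{\diag(2^{-j}\ell,\,4^j\ell):\ell\in L,\ j\in\Z\}\subset\GL_4(\Q).
\]
Then $G$ has wavelet sets for every lattice, but no cyclic subgroup has one for $\Z^4$.
\end{example}

\begin{proof}
The group $L$ is a finitely generated Fuchsian group of the second kind. It acts freely and properly discontinuously on an open set of full measure in the projective line. So some cone $D\subset\R^2$ tiles by $L$, and $\{x\in D:1\le|x|<2\}\times\R^2$ tiles by $G$. Here $V_0=\R^4$, so Corollary \ref{irr} applies.

An element $g$ with $j>0$ has determinant $4^j$, and $\#(g^{-m}\B(0,1)\cap\Z^4)\gtrsim4^{jm}$ for $m\geq1$. Theorem \ref{bs} excludes a wavelet set for the group it generates. Elements with $j=0$ have determinant $1$.
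\end{proof}

For diagonal groups and the standard lattice the answer is a linear condition.

\begin{example}
A dilation group $G$ of matrices $g=\diag(g_1,\dots,g_n)$ has no wavelet set for $\Z^n$ if and only if there are $\beta_1,\dots,\beta_n>0$ with $\prod_i|g_i|^{\beta_i}=1$ for all $g\in G$.
\end{example}

\begin{proof}
Given such a relation, normalize it so that $\beta_i\le1$ for all $i$. Then
\[
w(x)=\prod_i|x_i|^{\beta_i-1},\qquad u(x)=\prod_i\operatorname{dist}(x_i,\Z)^{\beta_i-1}
\]
is an obstruction. If there is no such relation, Stiemke's theorem of the alternative shows that the span of the vectors $(\log|g_i|)_i$ contains a nonzero vector with nonnegative entries. So there is a sequence in $G$ whose diagonal entries stay away from zero and whose determinants tend to infinity in modulus. Along it $n_{\{0\}}(g)\lesssim|\det g|$, and the argument for Lemma \ref{maximal}(i) excludes an obstruction.
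\end{proof}

The last example shows that adding a shear can move the threshold for existence.

\begin{example}
Let $1/4<\lambda<1$. Let $G$ be generated by $A=\diag(2,2,\lambda)$ and the shear $x\mapsto(x_1+x_2,x_2,x_3)$. The group generated by $A$ alone has no wavelet set for $\Z^3$. The group $G$ has none for $\Z^3$ if $\lambda<1/2$, and it has wavelet sets for every lattice if $\lambda\ge1/2$.
\end{example}

\begin{proof}
The first assertion follows from Theorem \ref{bs}. The set $\{1\le|x_2|<2,\ 0\le x_1/x_2<1\}$ tiles by $G$. If $\lambda<1/2$, write $4\lambda=2^\alpha$ with $0<\alpha<1$. Then $w=|x_2|^{-\alpha}$ and $u=\operatorname{dist}(x_2,\Z)^{-\alpha}$ form an obstruction.

Let $\lambda\ge1/2$, and suppose that \eqref{dom} holds. Applied to powers of the shear, it shows that they are bounded on $\R^n/V$. So $V$ contains the first coordinate axis, and $M(\bar A^j)\le2^j\le\det A^j$ for $j>0$. Then \eqref{dom} forces $\|\bar A^j\|_*$ to be bounded, so $V=\R^n$. But then \eqref{dom} says that $\det A^j$ is bounded, which is false. Theorem \ref{all} completes the proof.
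\end{proof}

\end{document}
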